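\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PV}{PV}

\title{A short proof of the mean and variance asymptotics\\
for the Poisson--Voronoi approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Th\"ale and Yukich derived the asymptotic mean and variance of the volume and
surface area of the Poisson--Voronoi approximation from stabilization theory and
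a Steiner-type formula for closed sets. We give a short proof that uses neither.
Both moments are integrals of void probabilities of one or two balls, and the
Gauss--Green formula moves these integrals onto the boundary of the set. The
argument covers all sets of finite perimeter, gives positive variance constants
without a smoothness assumption, and evaluates the correction factor for the
surface area. It also corrects the original statement in three places.
\end{abstract}

\section{Main results}

Let $d\ge2$, let $Q:=[-1/2,1/2]^d$ have interior $Q^\circ$, and let
$\kappa:Q\to(0,\infty)$ be continuous. For $\lambda>0$, consider a Poisson
process $\cP_\lambda$ on $Q$ with intensity measure
$\mu(dx):=\lambda\kappa(x)\,dx$. The Voronoi cell $v(x)$ of $x\in\cP_\lambda$
consists of those $z\in Q$ for which $x$ is a nearest point of $\cP_\lambda$.
The Poisson--Voronoi approximation of a Borel set $A\subset Q$ is
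\[
\PV_\lambda(A):=\bigcup_{x\in\cP_\lambda\cap A}v(x).
\]
Put $V_\lambda(A):=\Vol(\PV_\lambda(A))$ and
$S_\lambda(A):=\cH^{d-1}(\partial\PV_\lambda(A))$, where $\cH^s$ is
$s$-dimensional Hausdorff measure.

This approximation goes back to Khmaladze and Toronjadze \cite{KT}. Bounds for
the variance of its volume were found for convex $A$ in \cite{HR,Sch}, and an
upper bound for sets of finite perimeter in \cite{RSZ}. Yukich \cite{Yu}
identified the limiting variances when $\partial A$ is of class $C^2$. Th\"ale
and Yukich \cite[Theorem 1.1]{TY} extended this to a class of non-smooth
\emph{admissible} sets by means of the Steiner-type formula of \cite{HLW}. Our
aim is to prove their theorem directly.

Throughout, $A\subset Q$ is a Borel set of finite perimeter with reduced
boundary $\partial^*A$, and
\[
\Sigma:=\partial^*A\cap Q^\circ .
\]
The sets in \cite[Theorem 1.1]{TY} are of this kind, and for them $\partial^*A$
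equals $\partial A$ up to an $\cH^{d-1}$-null set; see
Section~\ref{sec:frame}. We write $\beta_j$ for the volume of the unit ball in
$\R^j$ and number the constants as in \cite{TY}.

\begin{theorem}\label{thm:main}
Let $c_2:=2\beta_{d-1}/\beta_d$. As $\lambda\to\infty$,
\[
\lambda^{1/d}\bigl(\E V_\lambda(A)-\Vol(A)\bigr)\to0,\qquad
\E S_\lambda(A)\to c_2\,\cH^{d-1}(\Sigma)+\cH^{d-1}(\partial^*A\cap\partial Q).
\]
Furthermore, with constants $c_3,c_4\in(0,\infty)$ that depend on $d$ alone,
\begin{align*}
\lambda^{1+1/d}\Var V_\lambda(A)&\to c_3\int_\Sigma\kappa^{-1-1/d}\,d\cH^{d-1},\\
\lambda^{1-1/d}\Var S_\lambda(A)&\to c_4\int_\Sigma\kappa^{-1+1/d}\,d\cH^{d-1}.
\end{align*}
\end{theorem}

The same proof gives the counterpart of \cite[Theorem 1.2]{TY}. For
$\ell\in\{0,\dots,d-1\}$, take the union of the $\ell$-faces of Voronoi cells
that lie in $\partial\PV_\lambda(A)$, and let $H^{(\ell)}_\lambda(A)$ be the
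$\cH^\ell$-measure of its part in $Q^\circ$.

\begin{theorem}\label{thm:skel}
With constants $c_5,c_6\in(0,\infty)$ that depend on $d$ and $\ell$ alone, as
$\lambda\to\infty$,
\begin{align*}
\lambda^{-(d-1-\ell)/d}\,\E H^{(\ell)}_\lambda(A)
&\to c_5\int_\Sigma\kappa^{(d-1-\ell)/d}\,d\cH^{d-1},\\
\lambda^{-(d-1-2\ell)/d}\Var H^{(\ell)}_\lambda(A)
&\to c_6\int_\Sigma\kappa^{(d-1-2\ell)/d}\,d\cH^{d-1}.
\end{align*}
\end{theorem}

\paragraph{Remarks.}
\begin{enumerate}
\item[(i)] \emph{Corrections.} Theorem 1.1 of \cite{TY} does not hold exactly
as printed, and Theorem~\ref{thm:main} departs from it in three ways.

First, \cite{TY} asserts that the bias of the volume is asymptotic to
$c_1\lambda^{-1/d}\cH^{d-1}(\partial A)$ with $c_1>0$. In fact $c_1=0$, in
line with the exact unbiasedness for stationary input \cite{RSZ}.

Second, the model depends only on the product $\lambda\kappa$. Taking $\kappa$
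constant shows that $\kappa$ and $\lambda$ must carry the same power in each
asymptotic formula. This rules out the weights printed in \cite{TY}, which are
$\kappa^{1/d}$ for $\E S_\lambda$, $1$ for $\Var V_\lambda$, and a combination
of $\kappa^{-1+2/d}$ and $\kappa^{2/d}$ for $\Var S_\lambda$.

Third, the part of $\partial A$ in $\partial Q$ must be treated separately, as
the example $A=Q$ shows. In \cite{Yu} it is assumed to be a null set.

If that part is null and $\kappa\equiv1$, our formulas are those of \cite{TY}
with $c_1=0$.

\item[(ii)] \emph{Scope.} In \cite{TY}, positivity of the variance constants is
stated for $\kappa\equiv1$ and for boundaries that contain a $C^2$ piece.
Neither condition is needed here. We do not treat the face counts, zones and
iterated approximations of \cite{TY}, nor its theorems on abstract stabilizing
scores.

\item[(iii)] \emph{Related work.} Our starting point, the Mecke formula applied
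to empty balls, is that of Reitzner, Spodarev and Zaporozhets \cite{RSZ}. They
combined it with Galerne's covariogram formula \cite{Gal} to find the asymptotic
mean of $\Vol(A\triangle\PV_\lambda(A))$, and they estimated higher moments. We
keep the second moment exact and evaluate it with Lemma~\ref{lem}. This lemma is
a weighted and integrated relative of Galerne's formula and of its multi-point
extension by Kiderlen and Rataj \cite{KR}, but its proof uses neither. The idea
of bounding the variance of the volume from below by the first chaos is due to
Schulte \cite{Sch}.

\item[(iv)] \emph{The constant $c_2$.} It equals $4/\pi$ for $d=2$ and $3/2$
for $d=3$. The same numbers occur as the distortion of Voronoi paths in the work
of Edelsbrunner and Nikitenko \cite{EN}.
\end{enumerate}

Section~\ref{sec:frame} lists the textbook facts we use and states one general
limit theorem, which is proved in Section~\ref{sec:gen}. The limits in
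Theorems~\ref{thm:main} and~\ref{thm:skel} are deduced in
Section~\ref{sec:appl}, and the variance constants are shown to be positive in
Section~\ref{sec:pos}.

\section{Framework and general theorem}\label{sec:frame}

Put $\eps:=\lambda^{-1/d}$ and $\cP:=\cP_\lambda$, and redefine $\kappa$ to be
zero outside $Q^\circ$. Let $\chi:=\one_A$, and call $\chi(x)$ the \emph{label}
of $x$. The constants $c,C\in(0,\infty)$ may change from line to line and do not
depend on $\lambda$.

\subsection*{Sets of finite perimeter}

We use the structure theorems of De Giorgi and Federer
\cite[Theorems 3.59 and 3.61]{AFP}. They state that
$\cH^{d-1}(\partial^*A)<\infty$ and that there is an outer unit normal $n(p)$,
$p\in\partial^*A$, with the following properties.
\begin{enumerate}
\item[(P1)] $\int_A\nabla\Psi\,dx=\int_{\partial^*A}\Psi\,n\,d\cH^{d-1}$ for all
$\Psi\in C_c^\infty(\R^d)$.
\item[(P2)] For $p\in\partial^*A$, the functions $w\mapsto\chi(p+\eps w)$
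converge locally in measure to $\one\{w\cdot n(p)\le0\}$ as $\eps\to0$. In
particular, $A$ has density $1/2$ at $p$.
\item[(P3)] At $\cH^{d-1}$-almost every point outside $\partial^*A$, the density
of $A$ is $0$ or $1$.
\end{enumerate}

The sets in \cite[Theorem 1.1]{TY} are compact with
$\cH^{d-1}(\partial A)<\infty$, so they have finite perimeter
\cite[Proposition 3.62]{AFP}. By the definition of admissibility, almost every
point of $\partial A$ lies on two balls, one contained in $A$ and one whose
interior misses $A$. The density at such a point is $1/2$. Hence
$\cH^{d-1}(\partial A\setminus\partial^*A)=0$ by (P3), while
$\partial^*A\subset\partial A$ by (P2).

\subsection*{Poisson processes}

Let $\cP^k_{\ne}$ be the set of $k$-tuples of distinct points of $\cP$. For
bounded measurable $g$, the Mecke formula \cite[Theorem 4.4]{LP} reads
\[
\E\sum_{\bx\in\cP^k_{\ne}}g(\bx,\cP)
=\int\E g(\bx,\cP\cup\{x_1,\dots,x_k\})\,\mu^k(d\bx).
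\]
For a square integrable $F=F(\cP)$, keeping only the first term of the Fock
space representation \cite[Theorem 18.6]{LP} gives
\begin{equation}\label{eq:chaos}
\Var F\ge\int(\E D_xF)^2\,\mu(dx),\qquad D_xF:=F(\cP\cup\{x\})-F(\cP).
\end{equation}
If $z\in Q$ and $0<r\le\sqrt d$, the closed ball with centre $z$ and radius $r$
contains the subset $z+(r/\sqrt d)(Q-z)$ of $Q$. The open ball $B_r(z)$
therefore satisfies
\begin{equation}\label{eq:ball}
\mu(B_r(z))\ge c\lambda r^d .
\end{equation}

\subsection*{Empty-ball statistics}

Fix $k\in\{1,\dots,d+1\}$ and put $\gamma:=d+1-k$. For an affinely independent
tuple $\bx=(x_1,\dots,x_k)$, let $E(\bx)$ be the $\gamma$-dimensional flat of
points equidistant from $x_1,\dots,x_k$. Thus $E(\bx)=\R^d$ if $k=1$. For
dependent tuples put $E(\bx):=\varnothing$. On such a flat, $dz$ stands for
$\cH^\gamma(dz)$. For $z\in E(\bx)$, let $B(\bx,z):=B_{\|z-x_1\|}(z)$.

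Call $\phi:\{0,1\}^m\to\R$ \emph{balanced} if
$\phi(0,\dots,0)=\phi(1,\dots,1)=0$. A \emph{score} is a function
\[
f(\bx,z):=
\begin{cases}
\phi(\chi(x_1),\chi(z)),&k=1,\\
\phi(\chi(x_1),\dots,\chi(x_k)),&k\ge2,
\end{cases}
\]
where $\phi$ is balanced and, if $k\ge2$, symmetric. We study
\[
F_\lambda:=\sum_{\bx\in\cP^k_{\ne}}\int_{E(\bx)\cap Q^\circ}
f(\bx,z)\,\one\{\cP\cap B(\bx,z)=\varnothing\}\,dz .
\]
Since $|F_\lambda|\le C(\operatorname{card}\cP)^k$, all its moments are finite.

On pairs $(\bw,z)$ with $\bw=(0,w_2,\dots,w_k)$ and $z\in E(\bw)$, define the
measure
\[
M(d\bw,dz):=e^{-\beta_d\|z\|^d}\,dz\,dw_2\cdots dw_k .
\]
It is finite and has moments of all orders, because $\|w_i\|\le2\|z\|$. Let
$e_d$ be the last coordinate vector. For $s\in\R$, let $f_s$ be the score
obtained when $\chi(y)$ is replaced by $\one\{s+y\cdot e_d\le0\}$.

\begin{theorem}\label{thm:gen}
Let $a:=\int\!\int_\R f_s\,ds\,dM$. There is $b\in[0,\infty)$, depending only on
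$d$, $k$ and $\phi$, such that as $\lambda\to\infty$,
\begin{align*}
\lambda^{-(d-1-\gamma)/d}\,\E F_\lambda
&\to a\int_\Sigma\kappa^{(d-1-\gamma)/d}\,d\cH^{d-1},\\
\lambda^{-(d-1-2\gamma)/d}\Var F_\lambda
&\to b\int_\Sigma\kappa^{(d-1-2\gamma)/d}\,d\cH^{d-1}.
\end{align*}
\end{theorem}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

The geometry of $A$ enters through one deterministic lemma. In it,
$u=(u_1,\dots,u_m)\in(\R^d)^m$ with $u_1=0$, and $du:=du_2\cdots du_m$.

\begin{lemma}\label{lem}
Let $m\ge2$ and let $\phi:\{0,1\}^m\to\R$ be balanced. Suppose that the Borel
functions $K_\eps(x,u)$ satisfy
\begin{enumerate}
\item[\rm(a)] $K_\eps(x,u)=0$ unless $x+\eps u_i\in Q^\circ$ for all $i$;
\item[\rm(b)] $|K_\eps(x,u)|\le Ce^{-c\|u\|}$;
\item[\rm(c)] $K_\eps(x,u)\to K(p,u)$ as $\eps\to0$ and $x\to p\in Q^\circ$.
\end{enumerate}
Then, as $\eps\to0$,
\begin{multline*}
\frac1\eps\iint\phi\bigl((\chi(x+\eps u_i))_i\bigr)K_\eps(x,u)\,dx\,du\\
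\to\int_\Sigma\int\!\int_\R\phi\bigl((\one\{s+u_i\cdot n(p)\le0\})_i\bigr)\,ds\,
K(p,u)\,du\,\cH^{d-1}(dp).
\end{multline*}
\end{lemma}

\begin{proof}
Let $h\in\R^d$ and $U:=Q^\circ\cap(Q^\circ-h)$. For every bounded Borel function
$g$ vanishing outside $U$,
\begin{equation}\label{eq:GG}
\int\bigl(\chi(x)-\chi(x+h)\bigr)g(x)\,dx
=\int_\Sigma\int_0^1g(p-th)\,h\cdot n(p)\,dt\,\cH^{d-1}(dp).
\end{equation}
For $g\in C_c^\infty(U)$ this is (P1) applied to $\Psi(x):=\int_0^1g(x-th)\,dt$.
Indeed, $h\cdot\nabla\Psi(x)=g(x)-g(x-h)$, and $\Psi$ is supported in $Q^\circ$
by convexity. Each side of \eqref{eq:GG} integrates $g$ against a finite signed
measure on $U$, so the identity extends to bounded Borel $g$.

Since $\phi$ is balanced,
$\phi(\sigma)=\sum_{i=2}^m(\sigma_1-\sigma_i)\psi_i(\sigma)$, where
\[
\psi_i(\sigma):=\frac{(\sigma_1-\sigma_i)\phi(\sigma)}
{\operatorname{card}\{j:\sigma_j\ne\sigma_1\}}\qquad(0/0:=0).
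\]
By linearity and renumbering, we may assume that
$\phi(\sigma)=(\sigma_1-\sigma_2)\psi(\sigma)$. By (a), we can apply
\eqref{eq:GG} for each $u$ with $h=\eps u_2$. The left-hand side in the lemma
then equals
\[
\int_\Sigma\int_0^1\!\int(u_2\cdot n(p))\,
\psi\bigl((\chi(p+\eps(u_i-tu_2)))_i\bigr)\,
K_\eps(p-\eps tu_2,u)\,du\,dt\,\cH^{d-1}(dp).
\]
For $0<t<1$, each linear map $u\mapsto u_i-tu_2$ is onto $\R^d$. By (P2), the
$i$th argument of $\psi$ thus converges locally in measure, as a function of
$u$, to $\one\{(u_i-tu_2)\cdot n(p)\le0\}$. By (b), (c) and dominated
convergence, the integral tends to
\[
\int_\Sigma\int\!\int_0^1(u_2\cdot n(p))\,
\psi\bigl((\one\{(u_i-tu_2)\cdot n(p)\le0\})_i\bigr)\,dt\,K(p,u)\,du\,
\cH^{d-1}(dp).
\]
The substitution $s=-t\,u_2\cdot n(p)$ turns $(u_2\cdot n(p))\,dt$ on $[0,1]$
into $\bigl(\one\{s\le0\}-\one\{s+u_2\cdot n(p)\le0\}\bigr)ds$ on $\R$, which
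gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
\emph{Exact formulas.} Write $B:=B(\bx,z)$ and $B':=B(\bx',z')$. All integrals
in $z$ and $z'$ run over $E(\bx)\cap Q^\circ$ and $E(\bx')\cap Q^\circ$. By the
Mecke formula,
\begin{equation}\label{eq:mean}
\E F_\lambda=\iint f(\bx,z)\,e^{-\mu(B)}\,dz\,\mu^k(d\bx).
\end{equation}
In $F_\lambda^2$, sort the pairs of tuples by the number $j$ of points they
share. The Mecke formula gives
\begin{equation}\label{eq:var}
\Var F_\lambda=\sum_{j=0}^kj!\binom kj^2
\iiint f(\bx,z)f(\bx',z')\,W_j\,dz'\,dz\,\mu^{2k-j}(d\mathbf y),
\end{equation}
where $\bx=(y_1,\dots,y_k)$, $\bx'=(y_{k-j+1},\dots,y_{2k-j})$ and
\[
W_j:=\one\{\text{no }y_i\text{ lies in }B\cup B'\}\,e^{-\mu(B\cup B')}
-\one\{j=0\}\,e^{-\mu(B)-\mu(B')}.
\]
If the two closed balls are disjoint, then $j=0$ and $W_0=0$. Otherwise the
diameter $D$ of the set formed by $z$, $z'$ and the $y_i$ is at most four times
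the larger radius. In both cases, \eqref{eq:ball} yields
\begin{equation}\label{eq:W}
|W_j|\le e^{-c\lambda D^d}.
\end{equation}

\emph{Passage to the limit.} Substitute $y_i=x+\eps u_i$ with $u_1=0$,
$z=x+\eps\zeta$ and $z'=x+\eps\zeta'$. The $j$th integral in \eqref{eq:var}
becomes
\[
\eps^{2\gamma-d}\int f(\bx,z)f(\bx',z')\,J_\eps\,d\zeta'\,d\zeta\,du\,dx,
\qquad J_\eps:=W_j\,\one\{z,z'\in Q^\circ\}\prod_i\kappa(y_i).
\]
By \eqref{eq:W}, $|J_\eps|\le Ce^{-c(\|u\|+\|\zeta\|+\|\zeta'\|)}$. Now let
$\eps\to0$ and $x\to p\in Q^\circ$, and put $\tau:=\kappa(p)$. For bounded Borel
sets $Z$ we have $\mu(x+\eps Z)\to\tau\Vol(Z)$. Hence $J_\eps$ converges to
$\tau^{2k-j}W_j$, with $W_j$ now formed from the points $u_i,\zeta,\zeta'$ and
the measure $\tau\Vol$.

If $k=1$, then $\zeta,\zeta'$ range over $\R^d$, and we append them to $u$. If
$k\ge2$, the scores do not depend on $\zeta,\zeta'$, and we integrate these
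variables out. This preserves the exponential bound in $u$ and the convergence,
because $\int_Ee^{-c\|\zeta\|}d\zeta$ is bounded uniformly over all
$\gamma$-flats $E$. Either way we obtain a kernel satisfying (a)--(c). The
product of the two scores is a balanced function of the labels, so
Lemma~\ref{lem} applies.

The limit kernel is rotation invariant and depends on $p$ only through
$\kappa(p)$. The normal $n(p)$ therefore drops out, and
\[
\lambda^{-(d-1-2\gamma)/d}\Var F_\lambda\to\int_\Sigma b(\kappa(p))\,\cH^{d-1}(dp)
\]
for a real function $b(\cdot)$ that depends only on $d$, $k$ and $\phi$. The
parameters $(\lambda,\kappa\equiv\tau)$ and $(\lambda\tau,\kappa\equiv1)$
describe the same process. Comparing their limits when $A$ is a ball gives
$b(\tau)=b(1)\tau^{(d-1-2\gamma)/d}$, which proves the assertion on the variance
with $b:=b(1)$.

The same steps apply to \eqref{eq:mean}, with one ball instead of two,
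$e^{-\mu(B)}$ in place of $W_j$, and the prefactor $\eps^{\gamma-d}$. For
$\tau=1$ the limit kernel is given by $M$, so the constant supplied by
Lemma~\ref{lem} is $\int\!\int_\R f_s\,ds\,dM=a$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:skel}}\label{sec:appl}

We prove everything here except $c_3,c_4,c_6>0$. Observe that a point $z\in Q$
lies in $v(x_1)\cap\dots\cap v(x_k)$ exactly when $z\in E(\bx)$ and
$\cP\cap B(\bx,z)=\varnothing$.

\begin{proof}[Proof of Theorem \ref{thm:skel}]
Let $k:=d+1-\ell\ge2$, so that $\gamma=\ell$. Almost surely the points of $\cP$
are in general position. The $\ell$-faces that meet $Q^\circ$ are then the
intersections of $k$ cells that meet $Q^\circ$, and distinct faces overlap in
$\cH^\ell$-null sets. Such a face lies in $\partial\PV_\lambda(A)$ exactly when
both labels occur among its $k$ nuclei. Hence $H^{(\ell)}_\lambda(A)=F_\lambda$
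for the score
\begin{equation}\label{eq:fskel}
f(\bx,z):=\frac1{k!}\,\one\{\chi(x_1),\dots,\chi(x_k)\text{ are not all equal}\}.
\end{equation}
Theorem~\ref{thm:gen} gives both limits, with $c_6:=b$ and
\begin{equation}\label{eq:c5}
c_5:=a=\frac1{k!}\int\Bigl(\max_iw_i\cdot e_d-\min_iw_i\cdot e_d\Bigr)dM>0 .
\end{equation}
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Volume.} Take $k=1$, so that $\gamma=d$, and
\begin{equation}\label{eq:fvol}
f(x_1,z):=\chi(x_1)-\chi(z).
\end{equation}
Then $V_\lambda(A)-\Vol(A)=F_\lambda-\Vol(A)\one\{\cP=\varnothing\}$, and the
last term is exponentially small in $L^2$. Theorem~\ref{thm:gen} gives both
limits, with $c_3:=b$, since
\[
a=\int_{\R^d}(z\cdot e_d)\,e^{-\beta_d\|z\|^d}\,dz=0 .
\]

\emph{Surface area inside the cube.} We have
$S_\lambda(A)=H^{(d-1)}_\lambda(A)+T$, where
$T:=\cH^{d-1}(\PV_\lambda(A)\cap\partial Q)$. Theorem~\ref{thm:skel} with
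$\ell=d-1$ covers the first summand and provides $c_4$. To evaluate the constant
\eqref{eq:c5} for $k=2$, note that the average of $|\theta\cdot e_d|$ over the
unit sphere is $2\beta_{d-1}/(d\beta_d)$. Thus
\[
a=\frac12\int|w_2\cdot e_d|\,dM=\frac{\beta_{d-1}}{d\beta_d}\int\|w_2\|\,dM .
\]
Add the origin to a stationary Poisson process $\eta$ of unit intensity on
$\R^d$. Its cell $v(0)$ is the union of the pyramids of height $\|w\|/2$ over
the facets $v(0)\cap v(w)$, and its mean volume is
$\int e^{-\beta_d\|z\|^d}dz=1$. By the Mecke formula,
\[
\int\|w_2\|\,dM=\E\sum_{w\in\eta}\|w\|\,\cH^{d-1}(v(0)\cap v(w))
=2d\,\E\Vol(v(0))=2d .
\]
So $a=c_2$.

\emph{Surface area on $\partial Q$.} By the Cauchy--Schwarz inequality, it
remains to show that
\begin{equation}\label{eq:T}
\E T\to\cH^{d-1}(\partial^*A\cap\partial Q),\qquad\Var T=o(\eps^{d-1}).
\end{equation}
Almost surely $T=\int_{\partial Q}Y_z\,\cH^{d-1}(dz)$, where $Y_z$ is the label
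of the point of $\cP$ nearest to $z$, or $0$ if $\cP=\varnothing$. Put
$y_z:=\one\{z\in\partial^*A\}$. At almost every $z\in\partial Q$ the cube has
density $1/2$. So by (P2) and (P3), the set $N_z:=\{x\in Q:\chi(x)\ne y_z\}$ has
density $0$ at $z$. For such $z$, the Mecke formula and \eqref{eq:ball} give
\[
\delta_\lambda(z):=\E|Y_z-y_z|
\le e^{-c\lambda}+C\lambda\int_{N_z}e^{-c\lambda\|x-z\|^d}dx\to0 .
\]
This proves the first part of \eqref{eq:T}, and it also shows
$|\Cov(Y_z,Y_{z'})|\le\delta_\lambda(z)$.

Let $r:=\|z-z'\|/2$. If the disjoint balls $B_r(z)$ and $B_r(z')$ both meet
$\cP$, then $Y_z$ is determined by the points in the first ball and $Y_{z'}$ by
those in the second. Independence and \eqref{eq:ball} give
$|\Cov(Y_z,Y_{z'})|\le Ce^{-c\lambda\|z-z'\|^d}$. Integrating the geometric mean
of the two covariance bounds, we obtain
\[
\Var T\le C\eps^{d-1}\int_{\partial Q}\delta_\lambda^{1/2}\,d\cH^{d-1}
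=o(\eps^{d-1}).\qedhere
\]
\end{proof}

\section{Variance lower bounds}\label{sec:pos}

We must show that $b>0$ for the scores \eqref{eq:fskel} and \eqref{eq:fvol}.
Since $b$ does not depend on $A$ or $\kappa$, we may take $\kappa\equiv1$ and
$A=\{x\in Q:x\cdot e_d\le0\}$, for which $\cH^{d-1}(\Sigma)=1$.

Inserting a point $x$ creates the terms of $F_\lambda$ whose tuple contains $x$,
and it destroys those whose ball contains $x$. By the Mecke formula,
\begin{align*}
\E D_xF_\lambda
={}&k\iint f((x,x_2,\dots,x_k),z)\,e^{-\mu(B)}\,dz\,\mu^{k-1}(d(x_2,\dots,x_k))\\
&-\iint f(\bx,z)\,\one\{x\in B\}\,e^{-\mu(B)}\,dz\,\mu^k(d\bx),
\end{align*}
where $B$ is the ball of the tuple in question. Take $x=p+\eps te_d$ with
$p\in\Sigma$ and $t\in\R$, and magnify by $1/\eps$ about $p$. Dominated
convergence, justified by \eqref{eq:ball}, shows that
$\eps^{-\gamma}\E D_xF_\lambda\to G(t)-L(t)$, where
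\[
G(t):=k\int f_t\,dM,\qquad
L(t):=\int\!\int_{\R^d}f_{y\cdot e_d}(\bw,z)\,
\one\{\|y+z-te_d\|<\|z\|\}\,dy\,M(d\bw,dz).
\]
Here $y$ is the rescaled position of $x_1$. By \eqref{eq:chaos} and Fatou's
lemma,
\begin{equation}\label{eq:GL}
b\ge\int_\R\bigl(G(t)-L(t)\bigr)^2\,dt .
\end{equation}
We show that $L$ is continuously differentiable, whereas $G$ has a jump or a
corner at $0$.

Fix $(\bw,z)$. The function $s\mapsto f_s(\bw,z)$ equals a constant
$\theta\in[-1,1]$ on an interval with endpoints $s_0\le s_1$ and vanishes
elsewhere. Slicing the ball horizontally, we find that the inner integral in
$L(t)$ is
\[
\theta\int_{s_0-t}^{s_1-t}\beta_{d-1}
\bigl(\|z\|^2-(s+z\cdot e_d)^2\bigr)_+^{(d-1)/2}\,ds .
\]
The integrand is continuous because $d\ge2$. So this expression is $C^1$ in $t$,
with derivative bounded by the $M$-integrable function
$\beta_{d-1}\|z\|^{d-1}$. Hence $L\in C^1(\R)$.

\subsection*{Positivity of $c_3$}

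For the score \eqref{eq:fvol}, $G(t)=\one\{t\le0\}-M(z\cdot e_d\le-t)$. This is
a continuous function plus a unit step. It is not almost everywhere equal to
$L$, so $b>0$ by \eqref{eq:GL}.

\subsection*{Positivity of $c_4$ and $c_6$}

For the score \eqref{eq:fskel}, the reflection symmetry of $M$ gives
\[
(k-1)!\,G(t)=M\Bigl(\max_{i\ge2}w_i\cdot e_d>|t|\Bigr).
\]
Under $M$, the tuple $(w_2,\dots,w_k)$ has the density
$\int_{E(\bw)}e^{-\beta_d\|z\|^d}dz$, which is positive and continuous on
linearly independent tuples. In particular, $G$ is continuous. Since $d\ge2$,
there is a linearly independent tuple with $w_2\cdot e_d=0$ and
$w_i\cdot e_d<0$ for $i\ge3$. The density is bounded below on a small box around
this tuple, so for small $|t|$,
\[
(k-1)!\,\bigl(G(0)-G(t)\bigr)
=M\Bigl(0<\max_{i\ge2}w_i\cdot e_d\le|t|\Bigr)\ge c|t| .
\]
Thus $G$ is not differentiable at $0$. The continuous functions $G$ and $L$ are
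therefore distinct, and $b>0$ by \eqref{eq:GL}. This completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:skel}.\qed

\end{document}
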